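\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BC}{\mathbb C}
\newcommand{\ca}{\mathcal A}
\newcommand{\ci}{\mathcal I}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tperm}{perm}
\DeclareMathOperator{\tdet}{det}

\begin{document}

\title[Shifted partial derivatives and padding]{A short proof that shifted partial derivatives cannot separate the permanent from the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efremenko, Landsberg, Schenck and Weyman proved that the padded permanent $\ell^{n-m}\tperm_m$ has smaller spaces of shifted partial derivatives than the determinant $\tdet_n$ when $m$ is large and $n>2m^2+2m$. We give a short, self-contained proof that treats all shifts at once. It consists of two counts of monomials and one binomial inequality, and needs neither Macaulay's theorem nor asymptotic estimates. It is valid for every $m$, every $n\geq \frac32m^2+m$, and every form of degree $m$ in $m^2+1$ variables in place of the permanent.
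\end{abstract}

\maketitle

\section{Introduction}

Write $\tperm_m$ for the permanent of an $m\times m$ matrix of variables and $\tdet_n$ for the determinant of an $n\times n$ matrix of variables. Put $N=n^2$. Let $W=\BC^N$ be the span of the variables of $\tdet_n$, let $S^eW$ be the space of forms of degree $e$ in them, and let $Sym(W)$ be the polynomial ring. For $n>m$, take one more variable $\ell$ and identify it and the variables of $\tperm_m$ with $m^2+1$ independent elements of $W$. The \emph{padded permanent} $\ell^{n-m}\tperm_m$ then lies in $S^nW$, where it can be compared with $\tdet_n$. Mulmuley and Sohoni strengthened a conjecture of Valiant \cite{Val} as follows.

\begin{conjecture}[\cite{MS}]\label{conj}
If $n=n(m)>m$ is polynomially bounded, then for large $m$ the padded permanent lies outside the orbit closure $\overline{GL(W)\cdot\tdet_n}$.
\end{conjecture}

Kayal \cite{Kay} introduced shifted partial derivatives, and Gupta, Kamath, Kayal and Saptharishi \cite{GKKS} used them to obtain strong lower bounds for homogeneous depth four circuits of bounded bottom fan-in. Efremenko, Landsberg, Schenck and Weyman \cite{ELSW} then showed that, applied to Conjecture \ref{conj}, they give at best a quadratic lower bound on $n$. Gesmundo and Landsberg \cite{GL} found a similar barrier for iterated matrix multiplication, where there is no padding. Both barrier proofs invoke Macaulay's theorem on the growth of ideals, and both argue separately for small and large shifts. We prove the theorem of \cite{ELSW} without doing either.

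\subsection{The method of shifted partial derivatives}
Let $F\in S^nW$, and view $S^kW^*$ as the constant coefficient differential operators of order $k$. For an integer $\tau\geq0$, called the \emph{shift}, define
\begin{align*}
F_{(k,n-k)[\tau]}: S^kW^*\otimes S^\tau W&\to S^{n-k+\tau}W\\
D\otimes R&\mapsto D(F)R.
\end{align*}
The rank of this map is $GL(W)$-invariant and lower semicontinuous in $F$. So one can exclude $F$ from $\overline{GL(W)\cdot \tdet_n}$ by exhibiting $k$ and $\tau$ for which $F$ has larger rank than $\tdet_n$.

Let $\ci^{F,k}\subset Sym(W)$ be the ideal generated by the partial derivatives of $F$ of order $k$. With a subscript denoting the component of an ideal in a given degree,
\[
\rank F_{(k,n-k)[\tau]}=\dim \ci^{F,k}_{n-k+\tau}.
\]

\subsection{Statement of the result}

\begin{theorem}\label{main}
Let $m\geq1$ and $n\geq\frac32m^2+m$. Let $U\subset W$ be a subspace of dimension $m^2+1$, let $0\neq\ell\in U$, and let $P\in S^mU$. Then for all $1\leq k<n$ and all $\tau\geq0$,
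\[
\rank\big((\ell^{n-m}P)_{(k,n-k)[\tau]}\big)<\rank\big((\tdet_n)_{(k,n-k)[\tau]}\big).
\]
\end{theorem}

The main theorem of \cite{ELSW} is the case where $P=\tperm_m$, $m$ is sufficiently large, and $n>2m^2+2m$.

\begin{remark}
The condition $k\geq1$ is implicit in \cite{ELSW}. For $k=0$ every nonzero form has rank $\dim S^\tau W$, so the two ranks are equal and again nothing is separated.
\end{remark}

\subsection{Overview of the proof}
Name the entries of the $n\times n$ matrix $x_1,\dots,x_N$, so that $x_{2i-1}$ is in position $(i,i)$ for $i\leq n$ and $x_{2i}$ is in position $(i,i+1)$ for $i<n$. The other entries are numbered arbitrarily. Put $F=\ell^{n-m}P$. After acting on $F$ by $GL(W)$, we may assume that $\ell=x_1$ and that $U$ is spanned by $x_1,\dots,x_{m^2+1}$. Throughout,
\[
d=n-k,\qquad t=d+\tau,\qquad \ca=(x_1,\dots,x_{2k})^d\subset Sym(W),
\]
and $s$ is the number of monomials of degree $\tau$ in $x_{2k+1},\dots,x_N$. Since $2k<N$, we have $s\geq 1$.

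We measure both ranks against $\dim\ca_t$. In \S\ref{secdet} we show that the rank for the determinant exceeds $\dim\ca_t$ by at least $\binom{d+2k-1}{2k}s$. For $F$ there are two cases:
\begin{itemize}
\item (C1) If $2k>m^2$, there is no excess, because $\ci^{F,k}\subset\ca$.
\item (C2) If $2k\leq m^2$, the excess is at most $\binom{m^2+k}{k}\binom{m+2k-1}{2k}s$.
\end{itemize}
These bounds depend on the shift only through the common factor $s$. It cancels, leaving an inequality between binomial coefficients in which $\tau$ does not appear.

Several ingredients come from earlier work. Counting leading monomials along the diagonal and superdiagonal, with a few variables barred from the multiplier to prevent repetitions, is the idea of \cite{GKKS}. We carry out that count exactly, instead of bounding each term by the smallest. The outcome also follows from the results of Ene, Herzog and Qureshi \cite{EHQ} on $2$-spread Veronese ideals, and our substitution $a_i\mapsto a_i+2(i-1)$ is the square of Kalai's stretching operator, which they use. The two properties of the derivatives of $F$ that we need are both used in \cite{ELSW}: they involve few variables, and they are divisible by a high power of $\ell$. The new step is to count the shifted derivatives of $F$ modulo $\ca$. None of these papers is needed to check the proof.

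\section{The ideal of minors}\label{secdet}

\begin{proposition}\label{propdet}
For $1\leq k<n$ and $\tau\geq0$,
\[
\dim\ci^{\tdet_n,k}_t\geq\dim\ca_t+\binom{d+2k-1}{2k}s.
\]
\end{proposition}

\begin{proof}
The right hand side is the number of integer sequences
\begin{equation}\label{seq}
1\leq a_1\leq\dots\leq a_t\leq N\qquad\text{with}\qquad a_d\leq 2k+1.
\end{equation}
Indeed, those with $a_d\leq2k$ index the monomials $x_{a_1}\cdots x_{a_t}$ of $\ca_t$. If $a_d=2k+1$, there are $\binom{d+2k-1}{2k}$ choices for the $d-1$ earlier terms and $s$ choices for the $\tau$ later ones.

Polynomials with distinct leading monomials are linearly independent. So it is enough to find as many leading monomials of elements of $\ci^{\tdet_n,k}_t$ as there are sequences \eqref{seq}. We use the lexicographic order in which the variables decrease as the matrix is read row by row. The leading monomial of a minor is then the product along its main diagonal. Every $d\times d$ minor is, up to sign, a derivative of $\tdet_n$ of order $k$.

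Fix $a=(a_1,\dots,a_d)$ with $1\leq a_1\leq\dots\leq a_d\leq2k+1$, and put $p_i=a_i+2(i-1)$. Then $p_{i+1}\geq p_i+2$ and $p_d\leq 2n-1$. Hence $x_{p_{i+1}}$ lies strictly below and strictly to the right of $x_{p_i}$, and $x_{p_1}\cdots x_{p_d}$ is the leading monomial of a $d\times d$ minor.

Call $x_q$ \emph{skipped} if $q<p_d$ and $q$ is in none of the disjoint pairs $\{p_i,p_i+1\}$, $i<d$. There are $p_d-1-2(d-1)=a_d-1$ skipped variables. Let
\[
M_a=\{x_{p_1}\cdots x_{p_d}\,\mu\ :\ \mu\text{ is a monomial of degree $\tau$ with no skipped variable}\}.
\]
Each member of $M_a$ is the leading monomial of an element of $\ci_t^{\tdet_n,k}$, namely of $\mu$ times the minor. Since $\mu$ ranges over the monomials of degree $\tau$ in $N-a_d+1$ variables, $|M_a|$ is the number of sequences \eqref{seq} that begin with $a$.

Finally, the sets $M_a$ are disjoint, because any member of $M_a$ determines $a$. Among the indices of the variables dividing it, $p_1$ is the smallest, and $p_{i+1}$ is the smallest that is at least $p_i+2$. Summing $|M_a|$ over $a$ completes the proof.
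\end{proof}

\begin{example}
For $n=3$ and $k=1$, the matrix and the six choices of $a$ are
\[
\begin{pmatrix}x_1&x_2&*\\ *&x_3&x_4\\ *&*&x_5\end{pmatrix},
\qquad
\begin{array}{c|c|c}
a&x_{p_1}x_{p_2}&\text{skipped}\\ \hline
(1,1)&x_1x_3&\text{none}\\
(1,2)&x_1x_4&x_3\\
(2,2)&x_2x_4&x_1\\
(1,3)&x_1x_5&x_3,x_4\\
(2,3)&x_2x_5&x_1,x_4\\
(3,3)&x_3x_5&x_1,x_2
\end{array}
\]
\end{example}

\section{Case C1}

Suppose $2k>m^2$. The derivatives of $F$ of order $k$ are then forms of degree $d$ in $x_1,\dots,x_{2k}$, so $\ci^{F,k}\subset\ca$. Proposition \ref{propdet} gives
$\dim\ci^{F,k}_t\leq\dim\ca_t<\dim\ci^{\tdet_n,k}_t$.

\section{Case C2}

Suppose $2k\leq m^2$. The hypothesis on $n$ gives $d\geq m^2+m$.

The space $\ci^{F,k}_t$ is spanned by the products $D(F)\mu$, where $D$ is one of the $\binom{m^2+k}{k}$ monomials of degree $k$ in $\partial/\partial x_1,\dots,\partial/\partial x_{m^2+1}$ and $\mu$ is a monomial of degree $\tau$. Write $\mu=\mu'\mu''$, with $\mu'$ a monomial in $x_1,\dots,x_{2k}$ and $\mu''$ a monomial in $x_{2k+1},\dots,x_N$.

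Since $x_1^{n-m}$ divides $F$, the power $x_1^{d-m}$ divides $D(F)$. Thus $D(F)\mu\in\ca$ whenever $\deg\mu'\geq m$. There are $\binom{m+2k-1}{2k}$ monomials $\mu'$ of degree less than $m$. Each allows at most $s$ choices of $\mu''$, because it fixes the degree of $\mu''$ at a value no larger than $\tau$. Therefore
\[
\dim\ci^{F,k}_t\leq\dim\ca_t+\binom{m^2+k}{k}\binom{m+2k-1}{2k}s.
\]
By Proposition \ref{propdet}, it remains to prove
\begin{equation}\label{binom}
\binom{d+2k-1}{2k}>\binom{m^2+k}{k}\binom{m+2k-1}{2k}.
\end{equation}

We compare the two sides factor by factor. For $i\geq1$ put $b_i=m+2i-1$. From $b_i\leq(m+1)i$ we get $b_i^2=2ib_i+(m-1)b_i<i(2b_i+m^2)$, and so
\[
\Big(1+\frac{m^2}{b_i}\Big)^2=1+\frac{m^2(2b_i+m^2)}{b_i^2}>1+\frac{m^2}{i}.
\]
Using $d-m\geq m^2$ and grouping the factors $j=2i-2$ and $j=2i-1$, we obtain
\[
\frac{\binom{d+2k-1}{2k}}{\binom{m+2k-1}{2k}}
=\prod_{j=0}^{2k-1}\frac{d+j}{m+j}
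\geq\prod_{i=1}^k\Big(1+\frac{m^2}{b_i}\Big)^2
>\prod_{i=1}^k\Big(1+\frac{m^2}{i}\Big)
=\binom{m^2+k}{k}.
\]
This is \eqref{binom}, and Theorem \ref{main} is proved.\qed

\end{document}
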